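\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[Noncomplex genus-2 Lefschetz fibrations]{Noncomplex genus-2 Lefschetz fibrations without the classification of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ozbagci and Stipsicz proved that infinitely many 4-manifolds admit genus-2 Lefschetz fibrations but carry no complex structure with either orientation. We give a short proof that uses no classification of complex surfaces, no symplectic topology and no gauge theory. A suitable fiber sum of three or more copies of Matsumoto's fibration has $b_1=1$, and has $2e+3\sigma>0$ with both orientations. A direct argument with Stokes' theorem and one scalar elliptic operator shows that no complex surface has such invariants.
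\end{abstract}

\maketitle

\section{Introduction}

Write $e$ for the Euler characteristic and $\sigma$ for the signature. Complex surfaces are compact and connected, but are not assumed K\"ahler. We prove the main theorem of Ozbagci and Stipsicz \cite{OS}, including the refinements stated in their abstract.

\begin{theorem}\label{main}
There are infinitely many closed 4-manifolds, pairwise not homotopy equivalent, which admit relatively minimal genus-2 Lefschetz fibrations over $S^2$ and are not homotopy equivalent to any complex surface. In particular they are pairwise nonhomeomorphic and carry no complex structure with either orientation. The fibrations are fiber sums of holomorphic Lefschetz fibrations.
\end{theorem}

\subsection*{Previous proofs}
Ozbagci and Stipsicz form twisted fiber sums $B_n$ of two copies of Matsumoto's fibration \cite{M} and compute $\pi_1(B_n)=\Z\oplus\Z_n$. As they record, Smith found such sums independently, and Fintushel and Stern found simply connected noncomplex examples using Seiberg--Witten theory. Korkmaz \cite{K} extended the method of \cite{OS} to every genus $g\ge2$.

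An odd first Betti number excludes K\"ahler structures at once, so the difficulty is to exclude non-K\"ahler complex structures. In \cite{OS} this is done by passing to the minimal model of a finite cover. The argument then applies Gompf's symplectic constructions, a theorem of Taubes, the Enriques--Kodaira classification, and the description of fundamental groups of elliptic surfaces.

The shortest later arguments I know are those of Baykur \cite[Lemma 2]{B} and Baykur--Korkmaz \cite{BK}. They use the parity of $b_1$ in place of $\pi_1$. They still rely on the Enriques--Kodaira classification, on minimality, and on Kodaira's results about elliptic surfaces with odd $b_1$.

\subsection*{What is new}
The contribution of this note is the proof. We keep the idea, due to Ozbagci--Stipsicz and Smith, of making $b_1$ odd by a twisted fiber sum. The new step is to \emph{add a third summand}. This makes $2e+3\sigma$ positive with both orientations, and all the machinery above can then be replaced by the following lemma, which we prove in half a page.

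\begin{lemma}\label{even}
Let $S$ be a complex surface whose first Chern class $c_1\in H^2(S;\R)$ is nonzero and satisfies $c_1^2\ge0$. Then $b_1(S)$ is even.
\end{lemma}

The statement of the lemma is classical: it follows from the signature theorem for surfaces \cite[Theorem IV.2.14]{BHPV}, which we do not use. Our proof adapts a standard argument with the operator $u\mapsto i\partial\db u\wedge\omega$; see \cite{Bu}, \cite{T} and especially \cite[\S2]{OVV}. In the form given here it needs neither Gauduchon metrics nor currents.

Apart from the existence of Matsumoto's fibration, we quote only textbook facts, each stated where it is used. We never need to know the vanishing cycles or the fundamental group, and both orientations are treated together. Sections \ref{examples} and \ref{lemma} contain the entire proof.

\section{Proof of Theorem \ref{main}}\label{examples}

For a genus-2 Lefschetz fibration $X\to S^2$ with regular fiber $F$, let $V_X\subset H_1(F;\Q)\cong\Q^4$ be the span of the vanishing cycles. Recall the standard formula
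\begin{equation}\label{b1}
b_1(X)=4-\dim V_X .
\end{equation}
(The complement of a neighborhood of a regular fiber is $F\times D^2$ with 2-handles attached along the vanishing cycles \cite[\S8.2]{GS}. Putting the fiber back kills only its meridian. The meridian is already zero in rational homology because $[F]\neq0$ in $H_2(X;\Q)$. Indeed, the Euler class of the vertical tangent bundle extends over the critical points and takes the value $-2$ on $F$.)

Matsumoto \cite{M} constructed a relatively minimal holomorphic genus-2 Lefschetz fibration $M\to S^2$ with total space $(T^2\times S^2)\,\#\,4\overline{\C P^2}$. All we use about its topology is
\begin{equation}\label{block}
b_1(M)=2,\qquad e(M)=4,\qquad \sigma(M)=-4 .
\end{equation}

By \eqref{b1}, $V=V_M$ is a plane in $\Q^4$. So is its orthogonal $V^\perp$ with respect to the intersection form of $F$. Choose a primitive integral class outside $V\cup V^\perp$. Like every primitive class, it is represented by a simple closed curve $c$. The Dehn twist $h$ about $c$ acts on homology by $h_*v=v\pm(v\cdot c)[c]$. Since $[c]\notin V^\perp$ and $[c]\notin V$,
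\begin{equation}\label{twist}
V+h_*V=V\oplus\Q[c].
\end{equation}

For $k\ge3$ let $X_k$ be a fiber sum of $k$ copies of $M$, in which the fiber of the last copy is identified with $F$ by $h$ and all the others by the identity. This is a relatively minimal genus-2 Lefschetz fibration over $S^2$. Its vanishing cycles are those of $M$ and their images under $h$. By \eqref{b1} and \eqref{twist},
\[
b_1(X_k)=1 .
\]
Each fiber sum removes two copies of $F\times D^2$, which has $e=-2$ and $\sigma=0$. Additivity of $e$ and Novikov additivity of $\sigma$ give
\[
e(X_k)=4k+4(k-1)=8k-4,\qquad \sigma(X_k)=-4k .
\]
The Euler characteristics show that the $X_k$ are pairwise not homotopy equivalent.

Suppose a complex surface $S$ is homotopy equivalent to $X_k$. Then $b_1(S)=1$, $e(S)=8k-4$ and $\sigma(S)=\pm4k$. By Hirzebruch's signature formula,
\begin{equation}\label{c1}
c_1(S)^2=2e(S)+3\sigma(S)\ \ge\ 2(8k-4)-12k=4(k-2).
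\end{equation}
This is positive, so $b_1(S)$ is even by Lemma \ref{even}, a contradiction. \qed

\section{Proof of Lemma \ref{even}}\label{lemma}

Let $\omega$ be the fundamental form of any Hermitian metric on $S$. Let $\gamma$ be the first Chern form of this metric, a closed real $(1,1)$-form representing $c_1$. We use two standard facts.

\smallskip
(a) \emph{If $\alpha$ is a real $(1,1)$-form with $\alpha\wedge\omega=0$, then $\int_S\alpha^2\le0$, with equality only for $\alpha=0$.}

At any point, diagonalize $\alpha$ with respect to $\omega$. The condition $\alpha\wedge\omega=0$ says that the eigenvalues are $\lambda$ and $-\lambda$ for some real $\lambda$. Hence $\alpha^2=-\lambda^2\omega^2$.

\smallskip
(b) \emph{Define $P\colon C^\infty(S,\R)\to C^\infty(S,\R)$ by $i\partial\db u\wedge\omega=(Pu)\,\omega^2$. The kernel of $P$ consists of the constants, and its image has codimension one.}

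The operator $P$ is elliptic with no zeroth-order term, so the first claim is the strong maximum principle. It differs from a nonzero constant multiple of the Laplacian by a first-order operator, so it has index zero. This gives the second claim.

\smallskip
Let $W$ be the \emph{complex} vector space of $d$-closed $(0,1)$-forms on $S$. It suffices to show that the $\R$-linear map
\[
W\longrightarrow H^1(S;\R),\qquad \eta\longmapsto[\eta+\bar\eta],
\]
is bijective, since then $b_1(S)=2\dim_\C W$.

\emph{Injectivity.} Suppose $\eta\in W$ and $\eta+\bar\eta=du$ with $u$ real. Then $\eta=\db u$ and $\partial\db u=d\eta=0$. By (b), $u$ is constant, so $\eta=0$.

\emph{Surjectivity.} Let $\theta=\eta+\bar\eta$ be a closed real 1-form, with $\eta$ of type $(0,1)$. Splitting $d\theta=0$ into types gives $\db\eta=0$ and $\partial\eta+\db\bar\eta=0$. Hence $i\,d\eta=i\partial\eta$ is an exact real $(1,1)$-form.

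By (b), any two functions are linearly dependent modulo the image of $P$. Apply this to $(\gamma\wedge\omega)/\omega^2$ and $(i\,d\eta\wedge\omega)/\omega^2$. We obtain real numbers $(a,b)\ne(0,0)$ and a real function $u$ such that the closed real $(1,1)$-form
\[
\alpha=a\,\gamma+b\,i\,d\eta+i\partial\db u
\]
satisfies $\alpha\wedge\omega=0$. The last two terms of $\alpha$ are exact, so $[\alpha]=a\,c_1$ and
\[
\int_S\alpha^2=a^2c_1^2\ge0 .
\]
By (a), $\alpha=0$. Since $c_1\neq0$, this forces $a=0$, and after rescaling we may take $b=1$. The equation $\alpha=0$ now reads $d(\eta+\db u)=0$. Thus $\eta+\db u$ lies in $W$, and it maps to $[\theta+du]=[\theta]$. \qed

\section{Complements}

The proof of Theorem \ref{main} is complete. The first two remarks below show that the same argument recovers related results of \cite{OS} and \cite{K}. The third shows that the citation of \cite{M} can also be avoided.

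\subsection{The original examples}
The manifold $B_n$ of \cite{OS}, for $n\ge1$, is the sum above with $k=2$ and with $h^n$ in place of $h$. Let $x_1,y_1,x_2,y_2$ be the standard symplectic basis of $H_1(F;\Z)$. Matsumoto's vanishing cycles span $V=\langle x_1+x_2,\ y_1+y_2\rangle$, and the twisting curve of \cite{OS} has class $x_2\notin V\cup V^\perp$. As before, $b_1(B_n)=1$. By \eqref{c1}, a complex surface $S$ homotopy equivalent to $B_n$ has $c_1^2\ge0$.

Matsumoto's fibration has a separating vanishing cycle, so $B_n$ has a fiber with two components $A,A'$. From $A\cdot A'=1$ and $A\cdot(A+A')=0$ we get $A^2=-1$. Thus $S$ has an integral class $z$ of square $\pm1$. Wu's formula $c_1\cdot z\equiv z^2\pmod 2$ shows that $c_1\ne0$ in $H^2(S;\R)$, contradicting Lemma \ref{even}. So no $B_n$ is homotopy equivalent to a complex surface.

\subsection{Every genus}
For each $g\ge2$, the generalized Matsumoto fibration of Cadavid and Korkmaz (see \cite{K}) has
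\[
(b_1,e,\sigma)=
\begin{cases}
(g,\ 8-2g,\ -4), & g\text{ even},\\
(g-1,\ 14-2g,\ -8), & g\text{ odd}.
\end{cases}
\]
Formula \eqref{b1} becomes $b_1=2g-\dim V$, so $V$ and $V^\perp$ are proper subspaces of $\Q^{2g}$. The twist in Section \ref{examples} lowers $b_1$ by one and makes it odd. Inequality \eqref{c1} becomes $c_1^2\ge4(g-1)(k-2)$. Taking $k\ge3$ gives Korkmaz's theorem that infinitely many noncomplex examples exist in every genus $g\geq 2$.

\subsection{An equation for the building block}
Let $E$ be an elliptic curve with origin $o$ and Weierstrass function $\wp\colon E\to\PP^1$. Let $q\colon\PP^1\to\PP^1$ be a map of degree 2 that shares no critical value with $\wp$. The curve
\[
C=\{(z,t):\wp(z)=q(t)\}\subset E\times\PP^1
\]
is smooth, and $\cO(C)=L^2$ with $L=\cO(o)\boxtimes\cO(1)$. Let $\pi\colon M'\to E\times\PP^1$ be the corresponding double cover branched along $C$, and let $f\colon M'\to\PP^1$ be the projection.

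The fiber of $f$ over $t$ is a double cover of $E$ branched at the two points of $\wp^{-1}(q(t))$. It is a smooth curve of genus 2 unless these points coincide, which happens for exactly eight values of $t$. At each coincidence, $M'$ has local equation $w^2=t-z^2$ in suitable coordinates, so $f=z^2+w^2$. Thus $f$ is a holomorphic Lefschetz fibration and $e(M')=-4+8=4$. Every fiber component maps onto $E$, so none is a sphere and $f$ is relatively minimal.

The double cover formula $K_{M'}=\pi^*(\cO(o)\boxtimes\cO(-1))$ gives $c_1^2=-4$, hence $\sigma(M')=-4$. Finally, $\pi_*\cO_{M'}=\cO\oplus L^{-1}$, and $L^{-1}$ has no cohomology by the K\"unneth formula. So $h^1(\cO_{M'})=1$, and $b_1(M')=2$ because $M'$ is projective. Therefore $M'$ satisfies \eqref{block} and can replace $M$ in Section \ref{examples}.

\end{document}
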